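# The upper tail of the spectral radius of sparse Erdős–Rényi graphs at all scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda$ be the largest adjacency eigenvalue of $\mathbb G(n,p)$, where $\sqrt{\log n/\log\log n}\ll np\ll n$. We find the leading asymptotics of $\log\mathbb P(\lambda\ge t)$ for every $t\le n-1$ whose distance above the median of $\lambda$ is much larger than the fluctuation scale $\sqrt p$. Sharp asymptotics were previously known for $t=(1+\delta)np$ with $\delta$ fixed, and $p$ away from $n^{-1/2}$. The rate is explicit. It comes from a competition between a Gaussian excess of edges, a vertex of high degree, a hub and a clique. For $p\asymp n^{-1/2}$ the optimal hub takes one of two shapes. We also settle the boundary case $np\asymp\sqrt{\log n/\log\log n}$ for fixed $\delta$, and identify the conditional structure of the graph on both sides of $p=n^{-2/3+o(1)}$.

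## 1. Introduction and main results

A random graph can acquire a large eigenvalue through a small bias on all its edges, or through a small dense subgraph. For dense Erdős–Rényi graphs this competition was analysed in [CV, LZ]. Here we study the sparse case. Throughout, $\mathbb G=\mathbb G(n,p)$, $d=np$, $L=\log(1/p)$, and $\lambda$ is the largest eigenvalue of the adjacency matrix $A$ of $\mathbb G$. By [KS], typically $\lambda\sim d$ when
$$\sqrt{\log n/\log\log n}\ll d\ll n. \tag{1.1}$$
Once $d$ exceeds a power of $\log n$, the fluctuations of $\lambda$ are Gaussian with variance $(2+o(1))p$ [FK, EKYY].

For fixed $\delta>0$, Cook and Dembo [CD] and Bhattacharya and Ganguly [BG] showed that
$$-\log\mathbb P(\lambda\ge(1+\delta)d)\sim\min\{\tfrac12(1+\delta)^2,\ \delta(1+\delta)\}\,d^2L\qquad\text{for }\sqrt n\ll d\ll n.$$
The closest work to ours is that of Basak [B], who proved
$$-\log\mathbb P(\lambda\ge(1+\delta)d)\sim(1+\delta)^2d^2\min\{\log d,\ \tfrac12L\} \tag{1.2}$$
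for $\sqrt{\log n/\log\log n}\ll d\le\sqrt n(\log n)^{-\omega(1)}$. The range $d\ll\sqrt{\log n/\log\log n}$ is treated in [BBG], and the edge of the centred matrix in [AB]. The two gaps between these ranges of $d$ are listed as open in [B].

For $\delta\to0$ we know only of concentration bounds with non-sharp constants. These are the general bound of [AKV], and the sub-Gaussian bound of [LMZ] for $d\gtrsim\log^3n$ and deviations up to about $p\sqrt n$. Phase diagrams for moderate deviations have been found for triangle counts [AOG] and for arithmetic progressions [HMS2].

### Informal summary of the main result

To lift $\lambda$ by $s$, from its typical value to a level $t$, the graph has two options. It can contain a clique on about $t$ vertices. Alternatively, it can raise its average degree by $s-u$ at Gaussian cost, and obtain the remaining $u$ from a few vertices of very high degree. We show that the cheaper option gives the rate at every scale.

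### 1.1. Main results

For $\beta\in[0,1]$ and $y>0$, write $k=\lfloor y\rfloor$ and $\xi=y-k$, and set
$$\Lambda_\beta(y):=\max\left\{\beta y+(1-\beta)\frac{y^2}{\lceil y\rceil},\ \ \lambda_1\begin{pmatrix}k&\sqrt k\,\xi\\ \sqrt k\,\xi&\beta\xi+(1-\beta)\xi^2\end{pmatrix}\right\}, \tag{1.3}$$
where $\lambda_1$ denotes the largest eigenvalue. This is an increasing homeomorphism of $(0,\infty)$ (Lemma 2.1). For $0<u\le t$ put
$$\mathcal E(t,u):=n\,\Lambda_{u/t}^{-1}(tu/n),\qquad \mathcal H(t,u):=\mathcal E(t,u)\log\Big(1+\frac{\mathcal E(t,u)\wedge n}{d}\Big),$$
and put $\mathcal H(t,0):=0$. As the proof will show, $\mathcal E(t,u)$ is the number of edges a hub needs to lift the eigenvalue from $t-u$ to $t$, and $\mathcal H(t,u)$ is its cost. The rate is
$$\Phi(t,s):=\min\left\{\frac{t^2L}{2},\ \inf_{0\le u\le s}\Big[\frac{(s-u)^2}{4p}+\mathcal H(t,u)\Big]\right\}.$$

**Theorem 1.1.** *Assume (1.1), and let $m$ be a median of $\lambda$. Then $m=d+O(1)$. If $t=m+s\le n-1$ and $s\gg\sqrt p$, then*
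$$-\log\mathbb P(\lambda\ge t)=(1+o(1))\,\Phi(t,s).$$

If $s^2/p\ll\mathcal H(t,s)$, then $\Phi\sim s^2/(4p)$. If $s^2/p\gg\mathcal H(t,s)$, then $\Phi\sim\min\{t^2L/2,\mathcal H(t,s)\}$. Between these two regimes, the infimum over $u$ allows for mixed strategies. From (1.3) one reads off the following.

| Range | $\mathcal H(t,s)\sim$ | Structure |
|---|---|---|
| $t^3\ll ns$ | $t^2\log(t^2/d)$ | one vertex of degree $t^2$ |
| $ns\ll t^3$ and $ts\ll n$ | $\frac12\sqrt{nds}\,\log(s/p)$ | one vertex of degree $\sqrt{nds}$ |
| $ts\gg n$ | $tsL$ | $ts/n$ vertices of full degree |

For example, let $d=n^\alpha$ with $0<\alpha<1/3$. The tail is Gaussian up to $s=2d\sqrt{p\log d}$, which tends to zero. From there the rate stays at $(1+o(1))d^2\log d$ as long as $s\ll d$.

Taking $t=(1+\delta)d$ recovers the two earlier formulas and fills the gap between them.

**Corollary 1.2.** *Fix $\delta>0$ and assume (1.1). Then (1.2) holds whenever $d\ll\sqrt n$. If $np^2\to c\in(0,\infty)$, then*
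$$\lim_{n\to\infty}-\frac{\log\mathbb P(\lambda\ge(1+\delta)d)}{d^2L}=\min\Big\{\frac{(1+\delta)^2}{2},\ \frac1c\,\Lambda^{-1}_{\delta/(1+\delta)}\big(c\,\delta(1+\delta)\big)\Big\}.$$

The first expression in (1.3) corresponds to $\lceil y\rceil$ hub vertices sharing one neighbourhood. The second corresponds to $\lfloor y\rfloor$ vertices of full degree and one of smaller degree. Both shapes occur. For $\delta=1/2$ the first is better at $y=1.9$ and the second at $y=1.5$, and in both cases the hub beats the clique.

The next result confirms the conditional structure predicted in [B], apart from the case $\alpha=1/3$. The case $\alpha=0$ was proved there.

**Corollary 1.3.** *Fix $\delta,\chi>0$ and let $t=(1+\delta)d$. Assume (1.1), $d\ll\sqrt n$, and $\log d/\log n\to\alpha$. Conditionally on $\lambda\ge t$, the following hold with probability tending to one.*

*(a) If $\alpha<1/3$, some vertex has degree at least $(1-\chi)t^2$.*

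*(b) If $\alpha>1/3$, some set $U$ with $\big||U|-t\big|\le\chi t$ spans at least $(1-\chi)\binom{|U|}2$ edges.*

Our last result covers the remaining boundary case.

**Theorem 1.4.** *Suppose $d^2\log\log n/\log n\to c\in(0,\infty)$. Fix $\delta>0$ and let $t=(1+\delta)\max\{d,\sqrt{2\log n/\log\log n}\}$. Then*
$$\lim_{n\to\infty}-\frac{\log\mathbb P(\lambda\ge t)}{\log n}=(1+\delta)^2\max\{c/2,1\}-1.$$

### 1.2. Extensions and open problems

We do not treat moderate deviations for $d\lesssim\sqrt{\log n/\log\log n}$, where the typical value of $\lambda$ may be set by the maximum degree. The conditional structure at $\alpha=1/3$ depends on lower order terms, which our estimates do not capture. We expect analogues of Corollary 1.3 in the other regimes of Theorem 1.1.

### 1.3. Outline of the proofs

The proof in [B] passes through cycle counts when $\log d\gtrsim\log n$, and through a decomposition by degrees otherwise. We work with the Perron vector directly. We remove its constant component and split the pairs of vertices into light and heavy ones, in the manner of Kahn and Szemerédi [FKS]. The light pairs are controlled by concentration. The heavy pairs form a threshold graph, so they are determined by a degree sequence and carry little entropy.

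This allows a union bound over *cores*, a strategy taken from [HMS1, BB, B]. Our cost for a core includes the entropy of its vertex set, as in [BB, B, CHMS]. The use of a Hong-type eigenvalue bound follows [B]. A count of walks then reduces the problem to a finite-dimensional optimisation, whose solution is (1.3).

For bounded $s$ we combine the entropy method with delocalisation of the Perron vector, as in [LMZ]. Here we need the sharp variance, and delocalisation outside an event as small as the tail being estimated.

### 1.4. Notation

For a graph $S$, we write $A_S$, $\lambda(S)$, $e(S)$ and $v(S)$ for its adjacency matrix, largest eigenvalue, number of edges and number of non-isolated vertices. The number of edges in a spanning forest of $S$ is $\nu(S)$. The maximum degree of $\mathbb G$ is $\Delta$, and $J=\mathbf 1\mathbf 1^{\mathsf T}$. Inequalities between vectors or matrices are entrywise.

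Implied constants may depend on fixed parameters, except that those in $O(\varepsilon^a)$ do not depend on $\varepsilon$. We write $o_\varepsilon(1)$ for a quantity that vanishes as $n\to\infty$ and then $\varepsilon\to0$. We take $n$ large and pass to subsequences without comment. Finally,
$$\Psi(t):=t^2\min\{L/2,\ \log((t^2\wedge n)/d)\}.$$

**Organization of the paper.** Sections 2 and 3 prove Theorem 1.1 for $s\gg1$ and $s=O(1)$, respectively. Section 4 proves the corollaries and Section 5 proves Theorem 1.4. Appendix A studies $\Lambda_\beta$.

## 2. Proof of Theorem 1.1 for $s\gg1$

We use the following known results.

**(T1)** (Bennett's inequality.) Let $I(x):=(d+x)\log(1+x/d)-x$ and $g_i:=\deg(i)-(n-1)p$. For $x,r\ge0$,
$$\mathbb P(I(|g_i|)\ge x)\le2e^{-x},\qquad \mathbb P(2e(\mathbb G)/n\ge d+r)\le e^{-nI(r)/2}.$$
Moreover $I(x)\ge x^2/(2d+2x/3)$, and $x\mapsto I(\sqrt x)$ is concave.

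**(T2)** ([F].) Each edge affects two degrees, so $\mathbb E\exp(\frac12\sum_if(g_i))\le(\mathbb Ee^{f(g_1)})^{n/2}$ for every $f$. Take $f(x)=\frac12I(|x|)\mathbf 1_{|x|\ge x_0}$, for which (T1) gives $\mathbb Ee^{f(g_1)}\le1+4e^{-I(x_0)/2}$. Thus, if $I(x_0)\gg\log n$,
$$\mathbb P\Big(\sum_iI(|g_i|)\mathbf 1_{|g_i|\ge x_0}\ge x\Big)\le2e^{-x/4}. \tag{2.1}$$

**(T3)** ([LLV, Theorem 2.1].) For $\rho\ge1$, the following holds with probability at least $1-n^{-\rho}$. Delete the edges meeting any set of at most $10n/d$ vertices. If the resulting graph has adjacency matrix $A'$ and maximum degree $d'$, then $\|A'-\mathbb EA\|\le C\rho^{3/2}(\sqrt d+\sqrt{d'})$, where $C$ is absolute.

**(T4)** ([KR, Theorem 1.1].) Let $Z$ be a supremum of sums of the form $\sum_ef_e(X_e)$, where the $X_e$ are independent, the terms are centred and bounded by $b$, and each sum has variance at most $V$. Then $\mathbb P(Z\ge\mathbb EZ+x)\le\exp(-x^2/(2V+4b\,\mathbb EZ+3bx))$.

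**(T5)** ([BLM, Theorems 3.1 and 6.7].) Let $F$ be an increasing function of graphs with $\sum_e(F(G)-F(G-e))^2\le\sigma^2$ for all $G$. Then $\operatorname{Var}F\le\sigma^2$ and $\mathbb P(F>\mathbb EF+x)\le e^{-x^2/(2\sigma^2)}$.

**(T6)** ([H].) A connected graph satisfies $\lambda(S)^2\le2e(S)-v(S)+1$. Hence every graph satisfies $\lambda(S)^2\le2e(S)-\nu(S)$.

The next lemma is proved in Appendix A. For $x\in[0,1]^h$ let
$$Q_\beta(x):=\big(\beta(x_i\wedge x_j)+(1-\beta)x_ix_j\big)_{i,j\le h}.$$

**Lemma 2.1.** *Each $\Lambda_\beta$ is an increasing homeomorphism of $(0,\infty)$, and the following hold.*

*(a) If $\sum_i x_i=y$, then $\lambda_1(Q_\beta(x))\le\Lambda_\beta(y)$. Equality holds for some such $x\in[0,1]^{\lceil y\rceil}$.*

*(b) We have $tu\le\mathcal E(t,u)\le t^2$ and $\mathcal E(t,u)\asymp t^2\wedge(\sqrt{ntu}+tu)$.*

*(c) For each $\chi>0$ there is $c>0$ such that $\Lambda_\beta((1+\chi)y)\ge(1+c)\Lambda_\beta(y)$ for all $\beta,y$. For $\beta>0$, the ratio $\Lambda_{\beta'}(y)/\Lambda_\beta(y)$ lies between $1$ and $\beta'/\beta$.*

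By (c), multiplying the arguments of $\mathcal E$, $\mathcal H$ or $\Phi$ by $1+o(1)$ multiplies their values by $1+o(1)$, uniformly.

Suppose that
$$t\ge d,\qquad d^2\wedge\sqrt{nd}\le M\le t^2. \tag{2.2}$$
Set $M_*:=M\wedge n$, $\ell:=\log(1+M_*/d)$ and $R:=M\ell$. By (1.1),
$$\ell\to\infty,\qquad M_*\ell\gg\log n,\qquad R\le t^2(L+1).$$

We first prove the asymptotics of Theorem 1.1 with $d$ in place of $m$, under the assumptions
$$t=d+s\ll n,\qquad s\to\infty,\qquad M:=t^2\wedge(\sqrt{nts}+ts). \tag{2.3}$$
Then (2.2) holds. Also $M\ll ns$, and $MM_*\le4nts$, as one sees by considering $ts\le n$ and $ts\ge n$ separately. By Lemma 2.1(b), $\mathcal H(t,u)\asymp R$ for $u\in[\varepsilon s,s]$. In particular $1\ll\Phi\lesssim R$.

The lower bound uses a change of measure.

**Lemma 2.2.** *Fix $\varepsilon\in(0,1]$ and let $0\le q\to0$. For every event $\mathcal A$ concerning a random graph on at most $n$ vertices,*
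$$-\log\mathbb P_p(\mathcal A)\le(1+2\varepsilon)\frac{n^2q^2}{4p}-(1+1/\varepsilon)\log\mathbb P_{p+q}(\mathcal A).$$

*Proof.* The likelihood ratio is a product of independent factors $1+\zeta_e$. Under $\mathbb P_p$ they satisfy $\mathbb E\zeta_e=0$, $\mathbb E\zeta_e^2=q^2/(p(1-p))$ and $\zeta_e\ge-o(1)$. By Taylor's theorem,
$$\mathbb E(1+\zeta_e)^{1+\varepsilon}\le1+(1+o(1))\,\varepsilon(1+\varepsilon)q^2/(2p).$$
Now apply Hölder's inequality with exponent $1+\varepsilon$. ∎

*Proof of Theorem 1.1 under (2.3) (lower bound).* A given clique on $\lceil t\rceil+1$ vertices forces $\lambda\ge t$ and costs $(1+o(1))t^2L/2$. Now fix $\varepsilon>0$ and take any $u\in[0,s]$.

Suppose $u\le\varepsilon s$, and let $q=(1+\varepsilon)s/n$. We have $\lambda\ge2e(\mathbb G)/n$, so Chebyshev's inequality gives $\mathbb P_{p+q}(\lambda\ge t)\to1$. By Lemma 2.2 the cost is at most $(1+O(\varepsilon))(s-u)^2/(4p)$.

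Suppose $u>\varepsilon s$. Put
$$y=(1+\varepsilon)\mathcal E(t,u)/n,\quad h=\lceil y\rceil,\quad n'=n-h,\quad q=(s-u)/n,\quad \rho=(p+q)n',$$
and let $t_2=t+2$, $u_2=t_2-\rho$ and $\beta_2=u_2/t_2$. Since $M\ll ns$ and $t\ll n$, we have $n'\sim n$ and $u_2=u+2+(t-u)h/n\sim u$. Lemma 2.1(c) therefore gives $n'\Lambda_{\beta_2}(y)\ge t_2u_2$.

Let $x$ be the optimiser in Lemma 2.1(a) for $(\beta_2,y)$. Join each vertex $i\le h$ to the first $\lceil n'x_i\rceil$ of the other $n'$ vertices, and let $\Gamma$ be the resulting $n'\times h$ incidence matrix. Then
$$\Gamma^{\mathsf T}\Big(t_2-\frac{\rho J}{n'}\Big)^{-1}\Gamma=\frac1{t_2}\Gamma^{\mathsf T}\Big(\mathrm{Id}+\frac{\rho J}{u_2n'}\Big)\Gamma\ge\frac{n'}{u_2}Q_{\beta_2}(x).$$
The right side has an eigenvalue at least $t_2$. By taking a Schur complement, so does $\begin{pmatrix}0&\Gamma^{\mathsf T}\\ \Gamma&\rho J/n'\end{pmatrix}$.

Suppose $\Gamma$ is present and the edges among the $n'$ vertices have probability $p+q$. Jensen's inequality gives $\mathbb E\lambda\ge t+1$. As $\lambda\le n$, the event $\lambda\ge t$ then has probability at least $1/n$. Returning to probability $p$ by Lemma 2.2 costs at most $(1+2\varepsilon)(s-u)^2/(4p)+O(\log n)$, and $\log n\ll\mathcal H(t,u)$.

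It remains to pay for $\Gamma$, which has at most $(1+2\varepsilon)\mathcal E(t,u)$ edges. If $h\ge2$, then $\mathcal E(t,u)\ge n/2$, so these edges cost at most $(1+O(\varepsilon))\mathcal H(t,u)$. If $h=1$, the location of the neighbours is irrelevant. The same bound then follows from
$$\mathbb P(\deg(1)\ge k)\ge\tbinom{n-1}kp^k(1-p)^n\ge e^{-(1+o(1))k\log(k/d)},\qquad d\ll k\le n-1. \tag{2.4}$$
Optimising over $u$ and letting $\varepsilon\to0$ gives $-\log\mathbb P(\lambda\ge t)\le(1+o(1))\Phi$. ∎

### 2.1. Cores and the upper bound

A *threshold graph* is a graph with edge set $\{ij:\omega_i+\omega_j>0\}$, for real weights with $\omega_i+\omega_j\ne0$ for all $i\neq j$. It is the unique graph on its vertex set maximising $\sum_i\omega_i\deg(i)$. Hence it is determined by its labelled degree sequence.

**Definition 2.3** (Core). Assume (2.2), fix $\gamma\in(0,1)$, and let $\bar M=\lceil M\ell^3\rceil$. A graph $S\subset K_n$ without isolated vertices, possibly empty, is a *core* if the following hold.

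- (C1) Every component has at least $\gamma M_*$ edges.
- (C2) There are a threshold graph $T$ on $V(S)$ with $e(T)\le\bar M$, and a set $H\subset V(S)$ with $|H|\,v(S)\le\bar M$, such that every edge of $S$ lies in $T$ or meets $H$.

The *cost* of $S$ is $\psi(S):=(e(S)-\nu(S))L+\nu(S)\log(\nu(S)/d)$.

The first lemma bounds the probability that a core appears.

**Lemma 2.4.** *Assume (2.2), and fix $c>0$ and $\varepsilon\in(0,1/20)$.*

*(a) A core with $k\ge cM$ edges has $\psi(S)\ge(1-o(1))k\log((k\wedge n)/d)$. Uniformly in $x\ge0$, the sum of $p^{e(S)}$ over cores with $e(S)\ge cM$ and $\psi(S)\ge x$ is at most $e^{-(1-o(1))x}$.*

*(b) The probability that $\mathbb G$ contains a core with $\lambda(S)\ge(1-5\varepsilon)t$ is at most $e^{-(1-12\varepsilon)\Psi(t)}$.*

The second says that removing a core leaves a well-behaved graph.

**Lemma 2.5.** *Assume (2.2). Fix $K\ge1$ and $\varepsilon\in(0,1/20)$, and let $\gamma=\varepsilon^2/(120K)$. Outside an event of probability $O(e^{-KR})$ the following holds. For each $z\in\mathbb R^n$ there is a core $S\subset\mathbb G$ with $e(S)\le2KM$ such that $B=A-A_S$ satisfies*
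$$z^{\mathsf T}Bz\le p(\mathbf 1^{\mathsf T}z)^2+3\varepsilon t\|z\|^2, \tag{2.5}$$
$$\|B\mathbf 1-(n-1)p\mathbf 1\|^2\le8nd+27K\gamma MM_*. \tag{2.6}$$

The third is deterministic. It shows that a graph whose own eigenvalue is below $t$ is no more efficient than a hub.

**Lemma 2.6.** *Assume (2.3). Fix $K\ge1$ and $\varepsilon\in(0,1/20)$. Let $t_1=(1-4\varepsilon)t$ and $u\in[\varepsilon s,s]$. Suppose $S\subset K_n$ satisfies*
$$e(S)\le2KM,\qquad\lambda(S)<(1-5\varepsilon)t,\qquad\lambda_1\big(A_S+(t_1-u)J/n\big)\ge t_1.$$
*Then $v(S)\ge\varepsilon nu/t$ and $\Lambda_{u/t}(e(S)/n)\ge(1-10\varepsilon)tu/n$.*

We prove these lemmas in Section 2.2.

*Proof of Theorem 1.1 under (2.3) (upper bound).* Choose $K$ with $KR\ge2\Phi$, and a small $\varepsilon$ with $1/\varepsilon\in\mathbb N$. Suppose that $\lambda\ge t$ and that the conclusion of Lemma 2.5 holds.

**Step 1: removing a core.** Write a unit top eigenvector as $v=a\mathbf 1/\sqrt n+z$ with $z\perp\mathbf 1$. Let $S$ and $B$ be given by Lemma 2.5 for this $z$, and let $\bar d=2(e(\mathbb G)-e(S))/n$. Since $MM_*\le4nts$ and $s\to\infty$, the right side of (2.6) is at most $\varepsilon^2nts$. Hence
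$$v^{\mathsf T}Bv\le a^2\bar d+2\varepsilon|a|\,\|z\|\sqrt{ts}+3\varepsilon t\|z\|^2\le a^2(\bar d+\varepsilon s)+4\varepsilon t(1-a^2). \tag{2.7}$$

For $0\le j\le j_*:=1/\varepsilon-2$, set $r_j=j\varepsilon s$ and $u_j=(1-2\varepsilon)s-r_j$. Let $j\le j_*$ be the largest index with $r_j\le(\bar d-d)_+$.

If $j<j_*$, then $u_j\ge\varepsilon s$ and $\bar d+\varepsilon s\le t-u_j$. Thus (2.7) gives
$$v^{\mathsf T}\big(A_S+(t_1-u_j)J/n\big)v\ge t_1.$$
By Lemmas 2.6 and 2.1(c), either $\lambda(S)\ge(1-5\varepsilon)t$ or $e(S)\ge(1-o_\varepsilon(1))\mathcal E(t,u_j)$. In the second case, Lemma 2.4(a) gives $\psi(S)\ge(1-o_\varepsilon(1))\mathcal H(t,u_j)$.

**Step 2: the remaining edges.** Let $\pi_0=1$, and let $\pi_j=\mathbb P(2e(\mathbb G)/n\ge d+r_j)$ for $j\ge1$. We claim that
$$\pi_j\le e^{-(1-\varepsilon)r_j^2/(4p)}+e^{-KR}.$$
For $r_j\le\varepsilon d$ this follows at once from (T1). Otherwise $r_j\ge\varepsilon t/2$, and
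$$nI(r_j)\gtrsim nt\log(1+t/d)\gg t^2L\gtrsim R.$$
The middle relation follows from $t\ll n$ by considering $t\le n\sqrt p$ and $t\ge n\sqrt p$ separately. This proves the claim.

**Step 3: the union bound.** For a fixed $S$, conditionally on $S\subset\mathbb G$, the variable $e(\mathbb G)-e(S)$ is stochastically dominated by the unconditioned $e(\mathbb G)$. Since $u_{j_*}=0$, Lemma 2.4 yields
$$\mathbb P(\lambda\ge t)\le O(e^{-KR})+e^{-(1-12\varepsilon)\Psi(t)}+\sum_{j=0}^{j_*}\pi_j\,e^{-(1-o_\varepsilon(1))\mathcal H(t,u_j)}.$$
We have $\Psi(t)\ge(1-o(1))\Phi$, because $\mathcal E(t,s)\le t^2$. Also $r_j+u_j=(1-2\varepsilon)s$, so
$$\frac{r_j^2}{4p}+\mathcal H(t,u_j)\ge\Phi(t,(1-2\varepsilon)s)\ge(1-o_\varepsilon(1))\Phi.$$
Letting $\varepsilon\to0$ finishes the proof. ∎

*The median, and thresholds of order $n$.* The variable $2e(\mathbb G)/n\le\lambda$ has mean $d-p$ and variance at most $2p$, so $m\ge d-1$. If $m-d\to\infty$, the upper bound with $s=(m-d)\wedge d$ would give $\mathbb P(\lambda\ge m)\to0$. Thus $m=d+O(1)$. By Lemma 2.1(c), Theorem 1.1 follows for $s\gg1$ and $t\ll n$.

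Now let $t\asymp n$. The event $\lambda\ge t$ forces $e(\mathbb G)\ge t^2/2$, which has probability at most $(O(p))^{t^2/2}$. A clique gives the matching lower bound, so the rate is $(1+o(1))t^2L/2$. This agrees with $\Phi$. Indeed, for $u\le3s/4$ the Gaussian term is much larger than $t^2L$, while for $u\ge3s/4$ we have $\mathcal H(t,u)\ge(3/4-o(1))t^2L$.

### 2.2. Proofs of Lemmas 2.4–2.6

*Proof of Lemma 2.4.* (a) Let $k=e(S)$, $N=v(S)$ and $\nu=\nu(S)$. We have $\psi(S)=kL-\nu\log(n/\nu)$. The function $\nu\log(en/\nu)$ is increasing on $(0,n]$, and $\nu\le k\wedge n$. Therefore
$$\psi(S)\ge k\log((k\wedge n)/d)-k\ge k(\ell-O(1)).$$
This gives the first claim.

To specify a core with given $(k,N,\nu)$, choose its vertex set, the degree sequence of $T$, the set $H$, and finally its edges. The number of choices is at most
$$\binom nN\binom{2\bar M+N}{N}2^N\binom{2\bar M}k\le\binom nNe^{O(k\log\ell)},$$
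since $N\le2k$ and $\bar M/k=O(\ell^3)$. Next, $\binom nN\le n^{N-\nu}(en/\nu)^\nu$. By (C1), $(N-\nu)\log n\le k\log n/(\gamma M_*)=o(k\ell)$.

So these cores contribute at most $e^{-\psi+o(k\ell)}=e^{-(1-o(1))\psi}$ to the sum, where $\psi$ is their common cost. There are at most $n^4$ triples $(k,N,\nu)$, and $\log n=o(k\ell)$. This proves (a).

(b) By (T6),
$$2(k-\nu)+\nu\ge(1-10\varepsilon)t^2. \tag{2.8}$$
In particular $k\ge M/4$. If $\nu\le\varepsilon t^2$, then $\nu\log(\nu/d)\ge-d$ gives
$$\psi(S)\ge(1-11\varepsilon)t^2L/2-d. \tag{2.9}$$
If $\nu>\varepsilon t^2$, then $\log(\nu/d)\ge\log((t^2\wedge n)/d)-O(1)$, and (2.8) gives $\psi(S)\ge(1-10\varepsilon-o(1))\Psi(t)$. Now apply (a). ∎

*Proof of Lemma 2.5.* We exclude four events, each of probability $O(e^{-KR})$, and then construct $S$.

**Step 1: light pairs.** Let $b=\varepsilon t/(16KR)$, and let $\tau$ be the nearest-point projection of $\mathbb R$ onto $[-b,b]$. For a unit vector $z$ and a pair $e=ij$, put $w_e=2z_iz_j$. Then $\sum_ew_e^2\le2$. Define
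$$Z:=\sup_{\|z\|=1}\sum_e(A_e-p)\tau(w_e).$$
Symmetrisation and the contraction principle give $\mathbb EZ\lesssim\mathbb E\|A-\mathbb EA\|$. By (T3) with $\rho=1$, this is $O(\sqrt d+\mathbb E\sqrt\Delta+1)$. Since $d^2\log d\gg\log n$, (T1) gives $\mathbb E\Delta=o(d^2)$. Thus $\mathbb EZ=o(t)$.

Apply (T4) with $V=2p$ and $x=\varepsilon t/2$, noting that $pR=o(t^2)$. We get $\mathbb P(Z\ge\varepsilon t)\le e^{-KR}$. We may therefore assume that $Z\le\varepsilon t$.

**Step 2: high degrees.** Let $D=\gamma M_*$ and $H=\{i:\deg(i)\ge D\}$. For $i\in H$ we have $I(g_i)\ge(1-o(1))\ell\deg(i)$. By (2.1) with $x_0=D/2$ and $x=4KR$, we may assume that
$$\sum_{i\in H}\deg(i)\le5KM.$$
In particular $|H|=O(M/M_*)$.

**Step 3: the other degrees.** Let $\vartheta=I(D)/(4D^2)\sim\ell/(4D)$ and $f(x)=\vartheta x^2\mathbf 1_{|x|\le D}$. Concavity of $I(\sqrt{\cdot})$ gives $f(x)\le I(|x|)/4$. We have $\mathbb Eg_1^4\le4d^2$ and $\mathbb Ee^{I(|g_1|)/2}\le3$. By Cauchy–Schwarz,
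$$\mathbb Ee^{f(g_1)}\le1+\mathbb E\big[f(g_1)e^{f(g_1)}\big]\le1+4\vartheta d.$$
Every $i\notin H$ has $|g_i|\le D$. So by (T2) and Markov's inequality we may assume that
$$\sum_{i\notin H}g_i^2\le4nd+2KR/\vartheta\le4nd+9K\gamma MM_*.$$

**Step 4: large cores.** By Lemma 2.4(a), we may assume that every core in $\mathbb G$ has at most $2KM$ edges.

**Step 5: construction.** It suffices to treat unit vectors $z$. The heavy pairs $T=\{e:|w_e|>b\}$ form a threshold graph, as one sees by taking logarithms of the $|z_i|$ and perturbing to remove ties. Moreover $e(T)\le2/b^2=O(M\ell^2)$.

Consider the graph of those edges of $\mathbb G$ that lie in $T$ or meet $H$. Let $S$ be the union of its components with at least $D$ edges. Then $S$ contains every edge meeting $H$. Also $e(S)=O(M\ell^2)$, so $v(S)=O(M_*\ell^2)$ and $|H|v(S)\le\bar M$. Thus $S$ is a core, and $e(S)\le2KM$ by Step 4.

Let $S'$ be the graph of heavy edges of $\mathbb G$ outside $S$. Its components have fewer than $D\le\gamma t^2$ edges, so $\lambda(S')\le\sqrt{2\gamma}\,t\le\varepsilon t$. Hence
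$$z^{\mathsf T}Bz\le\sum_eA_e\tau(w_e)+b\,e(S)+\sum_{e\in S'}|w_e|\le Z+p\sum_e\tau(w_e)+o(t)+\varepsilon t.$$
Furthermore,
$$p\sum_e\tau(w_e)\le p\sum_ew_e+p\sum_{e\in T}|w_e|\le p(\mathbf 1^{\mathsf T}z)^2+2p/b,$$
and $p/b=o(t)$. This proves (2.5).

In (2.6), the coordinates in $H$ contribute at most $|H|d^2=o(MM_*)$. The other coordinates contribute
$$\sum_{i\notin H}(g_i-\deg_S(i))^2\le2\sum_{i\notin H}g_i^2+4D\,e(S)\le8nd+26K\gamma MM_*.$$
This proves (2.6). ∎

*Proof of Lemma 2.6.* Let $k=e(S)$, $\theta=u/(t-u)$ and $W_j=\mathbf 1^{\mathsf T}A_S^j\mathbf 1$. Since $\lambda(S)\le(1-\varepsilon)t_1$, the last hypothesis forces $u<t_1$ and
$$(t_1-u)\,\mathbf 1^{\mathsf T}(t_1-A_S)^{-1}\mathbf 1\ge n.$$
Expanding the resolvent gives
$$\sum_{j\ge1}W_jt_1^{-j}\ge\frac{nu}{t_1-u}\ge n\theta\ge\frac{\varepsilon ns}t. \tag{2.10}$$
For $j\ge1$ we have $W_j\le v(S)\lambda(S)^j$, so the left side is at most $v(S)/\varepsilon$. This proves the first claim.

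For $j\ge2$ we have $W_j\le W_2\lambda(S)^{j-2}$, and $W_2\le2k(k\wedge n)\le32K^2nts$. Hence, for some $j_0=j_0(\varepsilon,K)$, the terms with $j>2j_0$ contribute at most $\varepsilon n\theta$ to (2.10).

A walk of length $2j+1$ is determined by $j+1$ oriented edges, so $W_{2j+1}\le(2k)^{j+1}$. The remaining odd terms therefore contribute $O(M/t)=o(n\theta)$.

Call a vertex *high* if its degree in $S$ exceeds $\sqrt{2k}$, and *low* otherwise. There are at most $\sqrt{2k}$ high vertices. A walk $(i_0,\dots,i_{2j})$ is determined by any one vertex $i_{2a}$ together with $j$ oriented edges. If $i_{2a}$ is high, there are at most $\sqrt{2k}$ choices for it. The same is true if $i_{2a-1}$ is low, once the edges have been chosen.

Thus all but $(2j+1)(2k)^{j+1/2}$ of these walks alternate low, high, …, high, low. The exceptions again contribute $O(M/t)$ to (2.10).

Let $\Gamma$ be the incidence matrix between low and high vertices. Put $x=\Gamma^{\mathsf T}\mathbf 1/n$ and $P=(x_i\wedge x_{i'})_{i,i'}$. Then $\sum_i x_i\le k/n$ and $\Gamma^{\mathsf T}\Gamma\le nP$. The number of alternating walks of length $2j$ is
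$$\mathbf 1^{\mathsf T}(\Gamma\Gamma^{\mathsf T})^j\mathbf 1\le n^{j+1}x^{\mathsf T}P^{j-1}x.$$
With $\mu=t_1^2/n$, we conclude that
$$\sum_{j\ge1}\mu^{-j}x^{\mathsf T}P^{j-1}x\ge(1-2\varepsilon)\theta.$$
So either $\lambda_1(P)\ge\mu$ or $x^{\mathsf T}(\mu-P)^{-1}x\ge(1-2\varepsilon)\theta$. In both cases $\lambda_1(P+xx^{\mathsf T}/\theta)\ge(1-2\varepsilon)\mu$.

Finally, $\frac ut(P+xx^{\mathsf T}/\theta)=Q_{u/t}(x)$. The second claim now follows from Lemma 2.1(a) and $(1-2\varepsilon)(1-4\varepsilon)^2\ge1-10\varepsilon$. ∎

## 3. Proof of Theorem 1.1 for $s=O(1)$

Now $t=m+s=d+O(1)$ and $\sqrt p\ll s\lesssim1$. Put
$$\Phi_0:=\min\{s^2/(4p),\Psi(d)\},\qquad X:=\sqrt{nds}\gg d.$$

**Lemma 3.1.** *We have $\Phi\sim\Phi_0$ and $\Phi_0\ll I(X)$.*

*Proof.* Let $u\in[\varepsilon s,s]$. Suppose first that $ns\gg d^3$. Then $X\gg d^2$, so $\Psi(d)\le d^2\log d\ll I(X)$. Also $\mathcal E=\mathcal E(t,u)\le t^2<n$, so (1.3) gives
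$$\mathcal E+\frac{(t-u)\mathcal E^2}{nu}=t^2. \tag{3.1}$$
Hence $\mathcal E\sim d^2$ and $\mathcal H(t,u)\sim d^2\log d$. Letting $\varepsilon\to0$ gives $\Phi\sim\Phi_0$.

Suppose instead that $ns\lesssim d^3$. Then $s^2/p=sX\sqrt{ns/d^3}\lesssim X\lesssim d^2$. Each of $I(X)$, $\Psi(d)$, $t^2L$ and $\mathcal H(t,u)$ is much larger than $X$. So $\Phi\sim s^2/(4p)=\Phi_0\ll I(X)$. ∎

The main input is the following delocalisation estimate, proved in Section 3.1. Let $v\ge0$ be a unit top eigenvector of $A$.

**Lemma 3.2.** *Fix $\varepsilon\in(0,1/20)$. There is an event $\Omega$ with $\mathbb P(\Omega^c)=O(e^{-(1-12\varepsilon)\Phi_0})$ such that the following hold uniformly on $\Omega\cap\{\lambda\ge m\}$. First, $\lambda\sim d$ and $\|v-\mathbf 1/\sqrt n\|=o(1)$. Second, there is a unit vector $x\ge0$ with*
$$x^{\mathsf T}Ax\ge\lambda-o(s),\qquad\sum_ix_i^4\le(1+o(1))/n.$$

*Proof of Theorem 1.1 for $s=O(1)$ (lower bound).* A clique, or a vertex of degree $\lceil t^2\rceil$ together with (2.4), shows that $-\log\mathbb P(\lambda\ge t)\le(1+o(1))\Psi(d)$.

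Next, add each non-edge of $\mathbb G$ independently with probability $q=(1+\varepsilon)s/n$. The event $\Omega\cap\{\lambda\ge m\}$ has probability at least $1/2-o(1)$. On this event, the increase in $v^{\mathsf T}Av$ has conditional mean
$$q\big((\mathbf 1^{\mathsf T}v)^2-1-\lambda\big)=(1+\varepsilon-o(1))s.$$
Its conditional variance is at most $2q=o(s^2)$. Hence $\mathbb P_{p+q}(\lambda\ge t)\ge1/3$. Lemma 2.2 now gives $-\log\mathbb P(\lambda\ge t)\le(1+O(\varepsilon))s^2/(4p)$. ∎

*Proof of Theorem 1.1 for $s=O(1)$ (upper bound).* Let $\sigma^2=2(1+\varepsilon)p$, and define
$$F(G):=\max\Big\{x^{\mathsf T}A_{G'}x:\ G'\subset G,\ x\ge0,\ \|x\|=1,\ \sum_{ij\in G'}(2x_ix_j)^2\le\sigma^2\Big\}.$$
This function is increasing, and $F(G)\le\lambda(G)$. Fix an optimal pair $(G',x)$. Deleting an edge $ij\in G'$ lowers $F$ by at most $2x_ix_j$, and deleting any other edge leaves $F$ unchanged. So (T5) applies. Since $\mathbb P(F\le m)\ge1/2$ and $\operatorname{Var}F\le\sigma^2$, we get $\mathbb EF\le m+\sigma=m+o(s)$.

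On $\Omega\cap\{\lambda\ge t\}$, the vector $x$ of Lemma 3.2 satisfies
$$\sum_{ij\in\mathbb G}(2x_ix_j)^2=2\sum_{i,j}A_{ij}x_i^2x_j^2\le2\lambda\sum_ix_i^4\le\sigma^2.$$
Thus $F(\mathbb G)\ge t-o(s)$ on this event, and (T5) yields
$$\mathbb P(\lambda\ge t)\le\mathbb P(\Omega^c)+\exp\Big(-\frac{(1-o(1))s^2}{4(1+\varepsilon)p}\Big).$$
Let $\varepsilon\to0$ and use Lemma 3.1. ∎

### 3.1. Proof of Lemma 3.2

**Step 1: a spectral gap.** Apply Lemmas 2.5 and 2.4(b) with $d$ in place of $t$, with $M=d^2$ and with $K=1$. Outside an event of probability $O(e^{-(1-12\varepsilon)\Psi(d)})$,
$$z^{\mathsf T}Az\le p(\mathbf 1^{\mathsf T}z)^2+(1-2\varepsilon)d\|z\|^2\qquad\text{for all }z. \tag{3.2}$$
In particular,
$$\lambda(\mathbb G[U])\le(1-\varepsilon)d\qquad\text{whenever }|U|\le\varepsilon n. \tag{3.3}$$

**Step 2: degrees.** We distinguish two cases. In *Case A*, $d\ge\log^4n$ and we put $\eta=1/\log n$. In *Case B*, $d<\log^4n$ and we put $\eta=1/\log d$. In both cases let $\hat g_i=|g_i|\mathbf 1_{|g_i|\ge\eta d}$.

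In Case A we have $I(\eta d)\gg\log n$. By (2.1) and concavity of $I(\sqrt\cdot)$, outside an event of probability $2e^{-\Phi_0}$,
$$I(\|\hat g\|)\le\sum_iI(\hat g_i)\le4\Phi_0\ll I(X).$$
Concavity also gives $I(cX)\ge c^2I(X)$ for $c\le1$. Therefore
$$\|\hat g\|=o(X). \tag{3.4}$$

In Case B let $r=\lceil\log^3d\rceil$, and call a vertex *bad* if its degree exceeds $(1+\eta)d$. We claim that, outside an event of probability $e^{-\omega(d^2\log d)}$,
$$\Delta\le d^3,\qquad\|\hat g\|^2\le ne^{-\log^5d},\qquad\text{every ball of radius }r\text{ has fewer than }d^2\text{ bad vertices}. \tag{3.5}$$
The first bound follows from (T1), since $d^3\gg\log n$. By (T1) and (T2), with probability at least $1-e^{-d^3/2}$ at most $4ne^{-I(\eta d)}+d^3$ coordinates of $\hat g$ are nonzero. This gives the second bound, as $\log^5d\ll I(\eta d)\wedge\log n$.

For the third we use a union bound over trees, as in [KS, B]. If it fails, then $\mathbb G$ contains a tree on at most $rk+1$ vertices with $k=\lceil d^2\rceil$ marked bad vertices. By Cayley's formula, the expected number of trees of this size with $k$ marked vertices is at most $ne^{O(rk\log d)}$.

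Given such a tree, the edges outside it must contribute at least $(1+\eta/2)dk$ to the degree sum of the marked vertices. This contribution is a sum of independent variables in $[0,2]$ with mean at most $dk$. So the probability is at most $e^{-c\eta^2dk}$ for an absolute $c>0$, and (3.5) follows.

Let $\Omega$ be the event that (3.2) holds, together with (3.4) in Case A or (3.5) in Case B. From now on we work on $\Omega\cap\{\lambda\ge m\}$, so that $\lambda\ge d-1$.

**Step 3: an $\ell^2$ estimate and a recursion.** We have $\|g\|\le\eta d\sqrt n+\|\hat g\|=o(d\sqrt n)$. Write $v=a\mathbf 1/\sqrt n+z$ with $z\perp\mathbf 1$. By (3.2),
$$\lambda\le a^2d+3\|g\|/\sqrt n+(1-2\varepsilon)d\|z\|^2=d-2\varepsilon d\|z\|^2+o(d).$$
Hence $\lambda\sim d$ and $\|v-\mathbf 1/\sqrt n\|=o(1)$.

For $\kappa\ge2$, let $y_\kappa=(v-\kappa\mathbf 1/\sqrt n)_+$ and $Y(\kappa)=\|y_\kappa\|$. These vectors are all supported on one set of size $o(n)$, and $Y(2)=o(1)$. We have
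$$\lambda v=Av\le Ay_\kappa+\kappa A\mathbf 1/\sqrt n,\qquad A\mathbf 1\le(1+2\eta)\lambda\mathbf 1+\hat g.$$
Restricting to that set and using (3.3), we obtain
$$Y((1+2\eta)\kappa)\le(1-\varepsilon/2)Y(\kappa)+\frac{\kappa\|\hat g\|}{\lambda\sqrt n}. \tag{3.6}$$

We shall also use an elementary fact. If $\|w\|_\infty=O(n^{-1/2})$ and $\|w-\mathbf 1/\sqrt n\|=o(1)$, then
$$\Big|\sum_iw_i^4-\frac1n\Big|\lesssim n^{-3/2}\|w-\mathbf 1/\sqrt n\|_1=o(1/n). \tag{3.7}$$

**Step 4: Case A.** Iterate (3.6) $\lceil4\varepsilon^{-1}\log n\rceil$ times, starting from $\kappa=2$. We reach some $\kappa=O(1)$ for which, by (3.4),
$$Y(\kappa)\le n^{-2}+O\big(\|\hat g\|/(d\sqrt n)\big)=o(\sqrt{s/d}).$$
Let $w=v-y_\kappa$. Since $(\lambda-A)v=0$ and $y_\kappa\ge0$,
$$w^{\mathsf T}(\lambda-A)w=y_\kappa^{\mathsf T}(\lambda-A)y_\kappa\le\lambda Y(\kappa)^2=o(s).$$
By (3.7), the vector $x=w/\|w\|$ has the required properties.

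**Step 5: Case B.** Here we take $x=v$. We first show that
$$\sup_{\kappa\ge2}\kappa^2Y(\kappa)=o(1). \tag{3.8}$$

Let $\bar\kappa=d^{3r}=e^{O(\log^4d)}$. For $\kappa\le\bar\kappa^2$, (3.5) and (3.6) show that replacing $\kappa$ by $(1+2\eta)\kappa$ multiplies $\kappa^2Y(\kappa)$ by at most $1-\varepsilon/4$, up to an additive error $o(1)$. As $Y$ is decreasing and $Y(2)=o(1)$, the bound (3.8) holds on $[2,\bar\kappa^2]$.

For larger $\kappa$ we take $r$ steps at once. Classify the walks of length $r$ from a vertex $i$ by the time and place of their last visit to a bad vertex before time $r$. Using $(A^j)_{ii'}\le\lambda^j$ and (3.5), we get
$$(A^r\mathbf 1)_i\le(1+rd^5)\big((1+\eta)(\lambda+1)\big)^r\le\big((1+2\eta)\lambda\big)^r.$$

If $\kappa\ge\bar\kappa$, the support of $y_\kappa$ has at most $n/\kappa^2$ vertices. Its $r$-neighbourhood therefore has at most $2n/\bar\kappa\le\varepsilon n$ vertices. By (3.3), $\|A^ry_\kappa\|\le((1-\varepsilon)d)^rY(\kappa)$. Since $\lambda^rv\le A^ry_\kappa+\kappa A^r\mathbf 1/\sqrt n$, it follows that
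$$Y((1+2\eta)^r\kappa)\le(1-\varepsilon/2)^rY(\kappa).$$
Thus $\kappa^2Y(\kappa)$ does not increase when $\kappa\ge\bar\kappa$ is multiplied by $(1+2\eta)^r$. This factor is at most $\bar\kappa$, so (3.8) follows.

Finally,
$$\|y_2\|_4^4=\frac{12}n\int_2^\infty(\kappa-2)Y(\kappa)^2\,d\kappa=o(1/n).$$
Applying (3.7) to $v-y_2$ and using the triangle inequality gives $\sum_iv_i^4\le(1+o(1))/n$. ∎

## 4. Proofs of Corollaries 1.2 and 1.3

*Proof of Corollary 1.2.* Here $s\sim\delta d$, so $s^2/p\gg d^2L$ and $\Phi\sim\min\{t^2L/2,\mathcal H(t,s)\}$. If $d\ll\sqrt n$, then (3.1) with $u=s$ gives $\mathcal E(t,s)\sim t^2$, and hence $\mathcal H(t,s)\sim t^2\log d$. If $np^2\to c$, then
$$\mathcal E(t,s)/n\to\Lambda^{-1}_{\delta/(1+\delta)}(c\delta(1+\delta)),\qquad \mathcal H(t,s)\sim\mathcal E(t,s)L.$$
This gives both claims. ∎

*Proof of Corollary 1.3.* We revisit the upper bound in Section 2.1. The indices $j\ge1$ have negligible conditional probability, since $nI(\varepsilon\delta d)\gtrsim nd\gg R$. For $j=0$, if $\lambda(S)<(1-5\varepsilon)t$, then Lemma 2.6 gives $v(S)\gtrsim n$. This contradicts $v(S)\le4KM=o(n)$.

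By Lemma 2.4(a) and Theorem 1.1, with conditional probability $1-o(1)$ the graph therefore contains a core $S$ with
$$\lambda(S)\ge(1-5\varepsilon)t,\qquad\psi(S)\le(1+\varepsilon)\Phi.$$
Write $k=e(S)$ and $\nu=\nu(S)$, and recall (2.8).

(a) Here $\Phi\sim t^2\log d$, and $L\ge(2+c)\log d$ for some $c=c(\alpha)>0$. For small $\varepsilon$, (2.9) rules out $\nu\le\varepsilon t^2$. Hence
$$\psi(S)\ge(1-o(1))\big[2k-\nu+c(k-\nu)\big]\log d.$$
Together with (2.8), this gives $k-\nu=O(\varepsilon t^2)$ and $\nu\le(1+2\varepsilon)t^2$.

A spanning forest $T$ of $S$ thus has $\lambda(T)\ge\lambda(S)-\sqrt{2(k-\nu)}\ge(1-O(\sqrt\varepsilon))t$. A forest is bipartite and has no 4-cycle, so
$$\lambda(T)^4\le\tfrac12\operatorname{Tr}A_T^4=\nu+\sum_{i\in V(T)}\deg_T(i)(\deg_T(i)-1)\le(\Delta+1)\nu.$$
It follows that $\Delta\ge(1-O(\sqrt\varepsilon))t^2$.

(b) Here $\Phi\sim t^2L/2$. If $\nu>\varepsilon t^2$, then $\log(\nu/d)\ge(1+c)L/2$ for some $c=c(\alpha)>0$, and so $\psi(S)\ge(2k-\nu+c\nu)L/2$. By (2.8), in either case $\nu=O(\varepsilon t^2)$. Consequently $k\le\nu+(\psi(S)+d)/L\le(1+O(\varepsilon))t^2/2$.

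Let $f\ge0$ be a top eigenvector of $A_S$, normalised by $\|f\|^2=\lambda(S)$. Then
$$\sum_{i,j}\big((A_S)_{ij}-f_if_j\big)^2=2k-\lambda(S)^2=O(\varepsilon t^2). \tag{4.1}$$
Put $\zeta=\varepsilon^{1/4}$, $U_+=\{i:f_i>1+\zeta\}$ and $U_-=\{i:f_i<1-\zeta\}$. If $i,j$ both lie in $U_+$, or both lie in $U_-$, then $f_if_j$ is at distance at least $\zeta f_if_j/2$ from $\{0,1\}$. So (4.1) gives $\sum_{i\in U_\pm}f_i^2=O(\zeta t)$.

The set $U$ of the remaining vertices therefore has size $(1+O(\zeta))t$. By (4.1) again, it contains only $O(\varepsilon t^2)$ non-adjacent pairs. Choosing $\varepsilon$ small finishes the proof. ∎

## 5. Proof of Theorem 1.4

Let $k\sim2a\log n/\log\log n$ with $a>0$ fixed. Then $k\log(k/d)\sim a\log n$. By (T1) and the computation in (2.4),
$$\mathbb P(\mathrm{Bin}(n',p)\ge k)=n^{-a+o(1)}\qquad\text{for }n/3\le n'\le n. \tag{5.1}$$
For $a>1$ it follows that $\mathbb P(\Delta\ge k)=n^{1-a+o(1)}$. The upper bound is a union bound. The lower bound uses the independent degrees from one half of the vertices into the other half.

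For $k=\lceil t^2\rceil$ we have $a=(1+\delta)^2\max\{c/2,1\}$. Since $\lambda\ge\sqrt\Delta$, this proves the lower bound on $\mathbb P(\lambda\ge t)$.

For the upper bound, fix $\rho>a$ and then a small $\varepsilon>0$. Let $H=\{i:\deg(i)\ge\varepsilon^2t^2\}$, and let $S$ consist of the edges meeting $H$. By (5.1), $\mathbb P(\deg(1)\ge\varepsilon^2t^2/2)\le n^{-\theta}$ for some $\theta=\theta(\varepsilon)\in(0,1)$. For a large constant $h$, the following hold with probability $1-O(n^{-\rho})$.

1. We have $\Delta\le\log^2n$ and $|H|\le n^{1-\theta/2}$. This follows from (T1) and (T2).
2. No two vertices have $h$ common neighbours. The failure probability is at most $n^2(np^2)^h$.
3. No component of $S$ contains $h$ vertices of $H$. Otherwise some tree in $\mathbb G$ on at most $2h$ vertices has $h$ vertices, each with at least $\varepsilon^2t^2/2$ neighbours outside the tree. This has probability $O(nd^{2h}n^{-\theta h})$.

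By 2 and 3, each component of $S$ becomes a vertex-disjoint union of stars after deleting $O(1)$ edges. Hence $\lambda(S)\le\sqrt\Delta+O(1)$.

By 1, the part of $pJ$ lying in the rows or columns indexed by $V(S)$ has norm at most $p\sqrt{2nv(S)}=o(1)$. Therefore $\lambda_1(A_S+pJ)\le\max\{\sqrt\Delta,d\}+O(1)$. Applying (T3) to the set $H$, we obtain, with probability $1-O(n^{-\rho})$,
$$\lambda\le\max\{\sqrt\Delta,d\}+2C\rho^{3/2}\varepsilon t.$$
Since $t\ge(1+\delta)d$, for small $\varepsilon$ the event $\lambda\ge t$ now forces $\Delta\ge(1-O(\varepsilon))t^2$. This has probability at most $n^{1-a+O(\varepsilon)}$. Let $\varepsilon\to0$. ∎

## Appendix A. Proof of Lemma 2.1

(a) The matrix $Q_\beta(x)$ is positive semidefinite, so
$$\lambda_1(Q_\beta(x))\le\operatorname{Tr}Q_\beta(x)\le\beta y+(1-\beta)y(y\wedge1)\le y. \tag{A.1}$$
If $y$ is an integer, then $\Lambda_\beta(y)=y$, and $x=\mathbf 1$ attains this value. Assume from now on that $y$ is not an integer.

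We may take $x$ in the polytope $\{1\ge x_1\ge\dots\ge x_h\ge0,\ \sum_i x_i=y\}$. There each $x_i\wedge x_j$ is linear, so $w^{\mathsf T}Q_\beta(x)w$ is convex in $x$ for every $w$. Hence $\lambda_1(Q_\beta(x))$ is maximised at an extreme point.

The polytope is a hyperplane section of a simplex, so its extreme points lie on edges of that simplex. Such a point consists of $j$ ones, then $l-j$ entries equal to $\zeta=(y-j)/(l-j)$, and then zeros, where $0\le j<y<l$. For this $x$, the largest eigenvalue of $Q_\beta(x)$ equals that of
$$\begin{pmatrix}j&\sqrt{j(l-j)}\,\zeta\\ \sqrt{j(l-j)}\,\zeta&(l-j)(\beta\zeta+(1-\beta)\zeta^2)\end{pmatrix}.$$
The characteristic polynomial of this matrix is
$$P_{j,l}(\mu)=\mu^2-y\mu+\frac{(y-j)(l-y)}{l-j}\big((1-\beta)\mu+\beta j\big).$$
For fixed $\mu>0$ it is nondecreasing in $l$. For fixed $l$, it is an affine function of $q=l-j$ minus a positive multiple of $1/q$, so it is concave in $j$.

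Thus, at the larger root $\mu$ of $P_{j,l}$, one of $P_{0,\lceil y\rceil}$ and $P_{\lfloor y\rfloor,\lceil y\rceil}$ is nonpositive. That polynomial has a root at least $\mu$. The larger roots of these two polynomials are the two expressions in (1.3), and both are attained with $h=\lceil y\rceil$. This proves (a).

Between consecutive integers, both expressions in (1.3) are strictly increasing in $y$, jointly continuous in $(\beta,y)$, and at most $y$. The second tends to $k$ as $y$ tends to an integer $k$ from either side. So $\Lambda_\beta(y)$ is jointly continuous and strictly increasing in $y$, and $\lfloor y\rfloor\le\Lambda_\beta(y)\le y$. In particular $\Lambda_\beta$ is an increasing homeomorphism of $(0,\infty)$.

(b) The first expression in (1.3) is at least $\beta y+\frac12(1-\beta)y(y\wedge1)$. Together with (A.1), this gives
$$\beta y\le\Lambda_\beta(y)\le y,\qquad\Lambda_\beta(y)\asymp\max\{\beta y,\ y(y\wedge1)\}.$$
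Inverting these relations at $\beta=u/t$ proves (b).

(c) If the first claim fails, there are sequences $\beta_i,y_i$ with $\Lambda_{\beta_i}((1+\chi)y_i)/\Lambda_{\beta_i}(y_i)\to1$. The case $y_i\to0$ is impossible, because $\Lambda_\beta(y)=\beta y+(1-\beta)y^2$ for $y\le1$. The case $y_i\to\infty$ is impossible, because $\lfloor y\rfloor\le\Lambda_\beta(y)\le y$. A limit point in $[0,1]\times(0,\infty)$ would contradict strict monotonicity.

For the second claim, write the entries of $Q_\beta(x)$ as $x_ix_j+\beta(x_i\wedge x_j-x_ix_j)$. Both terms are nonnegative, so the claim follows from (a). ∎
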